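# Binary relations in entropy space: the top of the wavelet tree is free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbay, Claude and Navarro showed that a binary relation with $t$ pairs, $n$ objects and $\sigma$ labels can be stored in $\lg(1+\sqrt2)H+O(t+n+\sigma)$ bits, where $H=\lg\binom{n\sigma}{t}$, while supporting 27 operations. They designed a special tree for this purpose. We show that the ordinary wavelet tree suffices: its top levels have few runs, and their run-length codes total $O(t)$ bits. This gives $H+O(t+n)$ bits, with every operation at least as fast. The only result assumed in the proof is constant-time rank and select on compressed bitmaps.

## 1. Results

Let $R$ be a set of $t$ pairs (label, object), with $\sigma$ possible labels and $n$ possible objects. We use a word RAM with $\Theta(\lg n\sigma)$-bit words and assume that $n,\sigma,t\ge2$ are known to the query algorithms. Logarithms in time bounds are taken to be at least 1. Note that

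$$H=\lg\binom{n\sigma}{t}\ \ge\ t\lg\frac{n\sigma}{t}.$$

*Object-major* order sorts pairs by object and then by label. *Label-major* order sorts by label and then by object. Write $Q=R\cap([\alpha,\beta]\times[x,y])$ for the pairs in a query rectangle.

The table lists all 27 operations of [1]. Each is an instance of the task in its row. We call the last column *the bounds $T(h)$*.

| Operations | Task | Time, $O(\cdot)$ |
|---|---|---|
| `rel_num`, `rel_rnk`, `rel_rnk_lab_maj`, `rel_rnk_obj_maj`, `lab_rnk1`, `obj_rnk1` | count the pairs in one or two rectangles | $h$ |
| `rel_min_obj_maj`, `obj_min`, `obj_min1` | first pair of one or two rectangles, object-major | $h$ |
| `rel_min_lab_maj`, `lab_min`, `lab_min1` | the same, label-major | $h$ |
| `rel_acc`, `obj_acc`, `obj_acc1`, `lab_acc`, `lab_acc1` | list the $k$ pairs, objects or labels of $Q$ | $(k+1)h$ |
| `obj_sel`, `lab_sel` | $j$-th distinct object or label of $Q$ | $jh$ |
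| `obj_num`, `obj_rnk` | count the distinct objects of $Q$ | $(y-x+1)h$ |
| `lab_num`, `lab_rnk` | count the distinct labels of $Q$ | $\beta-\alpha+h$ |
| `obj_sel1` | $j$-th pair of $Q$ when $\alpha=\beta$ | $h$ |
| `rel_sel_lab_maj`, `lab_sel1` | $j$-th pair of $Q$, label-major | $\lg\sigma$ |
| `rel_sel_obj_maj` | $j$-th pair of $Q$, object-major | $h\min\{j,\ \lg n,\ \lg j\lg(\beta-\alpha+1)\}$ |

### Previous results

Barbay, Claude and Navarro [1] give three representations. We use the numbering of their arXiv version.

- **Theorem 2 (wavelet tree).** It uses $t\lg\sigma+O(t+n)$ bits and achieves $T(\lg\sigma)$.
- **Theorem 3 (multiary wavelet tree, $\sigma\le n$).** It uses $(1+o(1))t\lg\sigma+O(t+n)$ bits and achieves $T(1+\lg\sigma/\lg\lg n)$, with an extra $\lg\lg n$ per label-major minimum.
- **Theorem 4 (binary relation wavelet tree, BRWT).** It uses $\lg(1+\sqrt2)H+O(t+n+\sigma)$ bits. It achieves $T(\lg\sigma)$, except that counting pairs costs $\beta-\alpha+\lg\sigma$ and the last two rows cost $j\lg\sigma$. The operation `lab_rnk1` is still listed at $\lg\sigma$.

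The entropy bound, Theorem 4, is our main target. For $n\times n$ grids, Farzan, Gagie and Navarro [2] obtain $H+o(H)$ bits with counting, reporting and selection in up to $O(\lg^2n/\lg\lg n)$ time per answer. Their space bound is better than ours when $t+n$ is not $o(H)$.

### What is new

**Theorem A.** *$R$ can be stored in*
$$t\min\Big\{\lg\sigma,\ \lg\frac{n\sigma}{t}\Big\}+O(t+n)\ \le\ H+O(t+n)$$
*bits so that all 27 operations run within the bounds $T(\lg\sigma)$.*

One structure therefore meets every space and time bound of Theorems 2 and 4 of [1], and the constant $\lg(1+\sqrt2)\approx1.272$ becomes 1.

The original entropy proof introduces a new tree with its own query algorithms. It counts the nodes of one trie per object, applies concavity, recodes with compressed ternary sequences, and maximizes an entropy function of two variables. We replace these steps by Lemma 1 and a geometric series. Sections 2–4 contain the whole proof.

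Two supplements, not needed for Theorem A, reuse the same query procedures. Section 5 derives Theorem 3 of [1]. Section 6 proves Theorem 4 for the BRWT itself, with any constant $1+\varepsilon$.

**Credit.** We use the wavelet tree [3], in its wavelet-matrix layout [4], over the object-major label string [5]. The observation that high bits of sorted lists are cheap goes back to Elias and Fano [6]. Coding runs by sparse bitmaps follows [7]. The query procedures consolidate known traversals [1, 8] and are proved in full below. The contribution is that these standard parts already give the entropy bound, which to my knowledge has not been observed before.

## 2. The one tool

In a string, $\mathrm{rank}_b(p)$ counts the symbols $b$ among the first $p$, and $\mathrm{select}_b(j)$ is the position of the $j$-th $b$.

**Fact** (Pătrașcu [9], in a weak form). *A bitmap of length $m\ge2$ with $r$ ones can be stored in $\lg\binom mr+O(m/\lg m)$ bits, with constant-time rank and select for both 0 and 1.*

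**Prefix sums.** Let $a_1,\dots,a_r$ be nonnegative integers with sum at most $t$, and put $A_i=a_1+\dots+a_i$. Apply the Fact to $0^{a_1}1\cdots0^{a_r}1$, padded with zeros to length $t+r$. In constant time we obtain
$$A_i=\mathrm{select}_1(i)-i,\qquad \min\{i:A_i\ge j\}=\mathrm{select}_0(j)-j+1 .$$
The size is always $O(t+r)$ bits. If $r\le t$, it is at most
$$r\lg(2et/r)+O(t/\lg t).\tag{1}$$

## 3. The structure and its size

Number the labels from 0 and write them with $\ell=\lceil\lg\sigma\rceil$ bits. Split these bits into $h$ *digits*, most significant first. **For Theorem A each digit is one bit, so $h=\ell$.** Wider digits are used only in Section 5.

A *node* of depth $d$ is the set of $\ell$-bit labels that begin with $d$ given digits. The nodes form a tree whose leaves are single labels.

Let $P_0$ list $R$ in object-major order. For $0\le d<h$:

- $D_d[i]$ is digit $d+1$ of the label of $P_d[i]$;
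- $P_{d+1}$ is $P_d$ stably sorted by that digit.

By induction, **the pairs of each depth-$d$ node are contiguous in $P_d$ and appear in object-major order.**

We store only the strings $D_d$, with rank and select, and the prefix sums of the numbers of pairs per object. These prefix sums take $O(t+n)$ bits and convert between objects and positions of $P_0$.

**Lemma 1.** *With one-bit digits, $D_d$ has the form $0^{a_1}1^{b_1}\cdots0^{a_r}1^{b_r}$, where $r=2^dn$ and $a_i,b_i\ge0$.*

*Proof.* The list $P_d$ splits into $2^dn$ possibly empty segments, one for each depth-$d$ node and each object. Within a segment, the labels increase and share their first $d$ bits. Hence their next bit is nondecreasing. ∎

Such a bitmap can be represented by the prefix sums $A_i$, $B_i$ and $A_i+B_i$ of the sequences $a_i$, $b_i$ and $a_i+b_i$. Rank and select then take constant time:

$$
\begin{aligned}
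\mathrm{rank}_0(p)&=\min(A_i,\ p-B_{i-1}) &&\text{for the least $i$ with } A_i+B_i\ge p,\\
\mathrm{select}_0(j)&=j+B_{i-1} &&\text{for the least $i$ with } A_i\ge j,\\
\mathrm{select}_1(j)&=j+A_i &&\text{for the least $i$ with } B_i\ge j,
\end{aligned}
$$

and $\mathrm{rank}_1(p)=p-\mathrm{rank}_0(p)$.

**The space bound.** Put $c=\max\{0,\lceil\lg(t/n)\rceil\}$. Since $t\le n\sigma$, we have $c\le\ell$. Store the levels $d<c$ by prefix sums as above, and the other levels directly by the Fact.

At level $d=c-i$ we have $2^{i-1}<t/r\le2^i$. By (1), the main terms of the top $c$ levels total at most
$$3\sum_{i\ge1}\frac{t\,(i+3)}{2^{i-1}}=O(t).$$
The main term of each remaining level is at most $t$.

Let $N=t+n+\sigma$. Redundancy and pointers cost $O(N/\lg N)$ bits per level, and there are $O(\lg N)$ levels. The total is therefore
$$t(\ell-c)+O(N)\ \le\ t\min\Big\{\lg\sigma,\ \lg\frac{n\sigma}{t}\Big\}+O(t+n+\sigma).\tag{2}$$
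This is already below the space bound of [1, Theorem 4].

**Removing the term $O(\sigma)$.** This matters only if $\sigma>t$. Choose $t$ labels, including all those that occur, and sort them. Store their low $\lceil\lg(\sigma/t)\rceil$ bits explicitly. Their high parts are nondecreasing and below $t$, so store these as prefix sums. This takes $t\lg(\sigma/t)+O(t)$ bits and gives constant-time access to the list.

Now rename each label by its index in the list. By (2), the renamed relation takes $t\min\{\lg t,\lg n\}+O(t+n)$ bits. The two sizes add up to the bound of Theorem A. Query label ranges are translated by binary search in $O(\lg\sigma)$ time, and they do not get longer.

## 4. The queries

We use three constant-time primitives on each $D_d$:

- $\mathrm{rank}_I$ and $\mathrm{select}_I$, which treat all digits in an interval $I$ as one symbol;
- $\mathrm{succ}(k,p,q)$, the least digit $\ge k$ in positions $(p,q]$.

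For one-bit digits, all three follow at once from rank and select.

**Moving between levels.** Let $z=\mathrm{rank}_{[0,k-1]}(t)$ in $D_d$. The entries with digit $k$ in positions $(p,q]$ of $P_d$ move down to positions
$$(z+\mathrm{rank}_k(p),\ z+\mathrm{rank}_k(q)]$$
of $P_{d+1}$. A position $i$ in this interval moves up to $\mathrm{select}_k(i-z)$. So a position in a known node can be decoded in $O(h)$ time: move up to get its object, and down to get its label.

For a node $v$, let $J_v$ be the interval of positions holding its pairs with object in $[x,y]$. We get $J_v$ in constant time from the parent's interval, or from the stored prefix sums if $v$ is the root.

**Pieces.** Call an internal node a *boundary node* if it contains $\alpha$ or $\beta$. There are at most $2h$ of them. Every other node that meets $[\alpha,\beta]$ lies inside $[\alpha,\beta]$.

For a boundary node $v$, let $I_v$ consist of the digits of its non-boundary children that meet $[\alpha,\beta]$. This is an interval, because the children meeting $[\alpha,\beta]$ are consecutive and only the first and last can be boundary nodes. The *piece* of $v$ consists of the entries of $J_v$ with digit in $I_v$.

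The pieces partition $Q$: each pair belongs to the piece of the deepest boundary node containing its label. Each piece is in object-major order. Its size and its $i$-th position are found in constant time by $\mathrm{rank}_{I_v}$ and $\mathrm{select}_{I_v}$. Only $O(\lg(\beta-\alpha+1))$ pieces are nonempty, since a node of height $g$ inside $[\alpha,\beta]$ has at least $2^g$ labels.

Five procedures now suffice.

**Count.** Add the sizes of the pieces. This takes $O(h)$ time.

**First (object-major).** Process the boundary nodes bottom-up. Each takes the minimum of the first position of its piece and the positions passed up by its at most two boundary children. It passes this minimum, if there is one, up to its parent. Decode the minimum at the root. This takes $O(h)$ time.

**Labels.** Search depth-first, from left to right, through the nodes that meet $[\alpha,\beta]$ and have $J_v\ne\emptyset$. With $\mathrm{succ}$, this costs constant time per visited node. The leaves reached are the distinct labels of $Q$, in order.

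At most $(\beta-\alpha)/2^g+2$ nodes of height $g$ meet $[\alpha,\beta]$, so the whole search takes $O(\beta-\alpha+h)$ time. Once it enters a non-boundary node, it reaches a leaf without backtracking. Thus it finds the least label, or finds that there is none, in $O(h)$ time. Running First on that label gives the first pair in label-major order.

**Label-major selection.** Add to $j$ the count of $[0,\alpha-1]\times[x,y]$, and descend from the root. At node $v$, binary search for the least digit $k$ such that $J_v$ has at least $j$ digits $\le k$. Subtract from $j$ the number of digits $<k$ in $J_v$, and enter child $k$. At the leaf, decode the $j$-th position of its interval. The digit widths sum to $\ell$, so the time is $O(\lg\sigma)$.

**Object-major selection.** If $\alpha=\beta$, there is only one nonempty piece, and we decode its $j$-th position in $O(h)$ time. In general there are two methods.

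1. Binary search with Count for the object of the answer, then use label-major selection within that object. This takes $O(h\lg n+\lg\sigma)=O(h\lg n)$ time, since our digits have $O(\lg n)$ bits.
2. The answer is among the first $j$ entries of some piece. The rank of an entry in $Q$ is found by decoding it and calling Count twice, and ranks increase along a piece. Binary search for rank $j$ in each nonempty piece. This takes $O(h\lg j\lg(\beta-\alpha+1))$ time.

**The remaining bounds** follow by repeatedly taking a minimum and shrinking the rectangle. This lists the objects, labels or pairs of $Q$ in order, in $O(h)$ time each. For pairs, the successor of $(\gamma,z)$ is the first pair of $[\gamma+1,\beta]\times[z,z]$, or failing that, of $[\alpha,\beta]\times[z+1,y]$. We obtain the bounds $(k+1)h$, $jh$ and $(y-x+1)h$.

All of $T(h)$ is established, and Theorem A is proved. ∎

## 5. Supplement: wider digits

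**Theorem B** (implies [1, Theorem 3]). *If $\sigma\le n$, then $(1+o(1))t\lg\sigma+O(t+n)$ bits suffice for the bounds $T(1+\lg\sigma/\lg\lg n)$.*

*Proof.* As in [10], take a power of two $\mu=\Theta(\lg^{1/4}n)$, with $\mu\ge2$. Use digits of $\lg\mu$ bits, the last possibly shorter. Then $h=O(1+\lg\sigma/\lg\lg n)$. By Section 4, we need only supply the three primitives.

Store the strings $D_d$ verbatim, in $t\ell$ bits. Cut them into blocks of $b=\lceil\lg n/(2\lg\mu)\rceil$ digits. Shared tables of $\sqrt n\,\lg^{O(1)}n$ bits answer all queries inside a block.

For each of the at most $\mu^2$ digit intervals $I$, store the prefix sums of its counts per block. Together with the tables, these give $\mathrm{rank}_I$ and $\mathrm{select}_I$.

For $\mathrm{succ}$ we use the sparse-table idea [11]. Fix a power of two $L=\Theta(\lg n)$. Consider the ranges of $2^i$ consecutive blocks that either have $2^i\le L$ or start at a multiple of $L$. For each, store a $\mu$-bit mask of the digits occurring in it. This is $O(\lg\lg n)$ masks per block on average.

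Any range of blocks is a union of at most six stored ranges: cut it at its first and last multiple of $L$, if any, and cover each part by two stored ranges. Take the OR of their masks and the masks of the two partial blocks. A table then gives the least digit $\ge k$ in the result.

By (1) and $t/\lg t=O(t/\lg n+\sqrt n)$, the extra space per level is
$$O\big(\mu^2\,t(\lg\lg n)^2/\lg n\big)+\sqrt n\,\lg^{O(1)}n .$$
Over all levels this is $o(t\lg\sigma)+O(n)$. ∎

## 6. Supplement: the BRWT itself

Theorem A makes the BRWT unnecessary for these bounds. Since [1, Theorem 4] is phrased for that particular tree, we also give a direct proof for it.

The BRWT halves the label range recursively. A node $v$ has the sorted list $C_v$ of objects related to some label of $v$. An internal node has two bitmaps, recording which entries of $C_v$ occur in its left child and which occur in its right child. Objects with no pairs are filtered out by an $n$-bit bitmap.

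**Theorem C.** *For every fixed $\varepsilon>0$, the BRWT can be stored in $(1+\varepsilon)H+O(t+n+\sigma)$ bits, with the query times of [1, Theorem 4].*

*Proof.* **Encoding.** Write each entry of an internal node as `0` (left only), `1` (right only) or `01` (both). Concatenate these codes into a bitmap $Y$ of length $m$, taking the nodes in heap order. Let a bitmap $X$ of length $m$ mark the second bit of each code `01`. This flattening of sets is as in [5, 12]. Store the node offsets as prefix sums, in a bitmap $Z$ with at most $m$ zeros and $2\sigma$ ones. Apply the Fact to $X$, $Y$ and $Z$.

Entry $p$ starts at bit $\mathrm{select}_0(X,p)$ of $Y$, and bit $i$ belongs to entry $\mathrm{rank}_0(X,i)$. Rank and select on $Y$ therefore give constant-time $\mathrm{rank}_1$ and $\mathrm{select}_1$ on both bitmaps of every node.

**Space.** The lists at depth $d$ have total length at most $\min(t,2^dn)$. Each bit of $Y$ corresponds to one entry of a child list, so
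$$m\le t(\ell-c)+O(t)\le H+O(t).$$
An object with $s\ge1$ labels goes to both children exactly $s-1$ times. Hence $X$ has at most $t$ ones.

For every $\delta>0$, the binomial theorem gives $\binom as\delta^s\le(1+\delta)^a$, that is,
$$\lg\tbinom as\le a\lg(1+\delta)+s\lg(1/\delta).$$
With a small constant $\delta$, the bitmaps $X$ and $Z$ and all redundancies together cost at most $\varepsilon m+O(t+\sigma)$ bits. Adding the $m$ bits of $Y$ proves the space bound.

**Queries.** Let $J_v$ be the interval of $C_v$ that lies in $[x,y]$. Intervals move down by $\mathrm{rank}_1$, and positions move up by $\mathrm{select}_1$. The procedures of Section 4 carry over as follows.

- Labels is unchanged. Summing $|J_v|$ over the leaves it reaches counts $Q$ in $O(\beta-\alpha+\lg\sigma)$ time.
- In First, each non-boundary child meeting $[\alpha,\beta]$ passes up the first position of its interval. This yields the least object, and Labels supplies its least label in $[\alpha,\beta]$.
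- For `obj_sel1`, move the $j$-th position of the leaf's interval up to the root.

Repeated minima give all the other claimed bounds, except $O(\lg\sigma)$ for `lab_rnk1`. This operation counts the labels $\le\alpha$ of one object.

For it, store the label trie of each object with unary nodes contracted, and join these tries under a common root. An ordinal tree with $s$ nodes can be stored in $O(s)$ bits with constant-time $i$-th-child and subtree-leaf-count queries [13], so this adds $O(t)$ bits. Follow the object down the BRWT towards $\alpha$, advancing in its contracted trie at each code `01`. This tells us how many of its labels lie in each child along the path. Add these numbers for the left siblings of the path, and add one if the object reaches the leaf $\alpha$. ∎

Taking $1+\varepsilon=\lg(1+\sqrt2)$ gives Theorem 4 of [1] as stated.

## References

1. J. Barbay, F. Claude, G. Navarro. Compact binary relation representations with rich functionality. *Information and Computation* 232 (2013), 19–37. arXiv:1201.3602.
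2. A. Farzan, T. Gagie, G. Navarro. Entropy-bounded representation of point grids. *Computational Geometry* 47 (2014), 1–14.
3. R. Grossi, A. Gupta, J. S. Vitter. High-order entropy-compressed text indexes. *SODA* 2003.
4. F. Claude, G. Navarro, A. Ordóñez. The wavelet matrix: an efficient wavelet tree for large alphabets. *Information Systems* 47 (2015).
5. J. Barbay, A. Golynski, J. I. Munro, S. S. Rao. Adaptive searching in succinctly encoded binary relations and tree-structured documents. *Theoretical Computer Science* 387 (2007).
6. P. Elias. Efficient storage and retrieval by content and address of static files. *Journal of the ACM* 21 (1974). R. M. Fano. On the number of bits required to implement an associative memory. MIT Project MAC memorandum, 1971.
7. V. Mäkinen, G. Navarro. Succinct suffix arrays based on run-length encoding. *Nordic Journal of Computing* 12 (2005).
8. T. Gagie, G. Navarro, S. J. Puglisi. New algorithms on wavelet trees and applications to information retrieval. *Theoretical Computer Science* 426–427 (2012). arXiv:1011.4532.
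9. M. Pătrașcu. Succincter. *FOCS* 2008.
10. P. Ferragina, G. Manzini, V. Mäkinen, G. Navarro. Compressed representations of sequences and full-text indexes. *ACM Transactions on Algorithms* 3 (2007).
11. M. A. Bender, M. Farach-Colton. The LCA problem revisited. *LATIN* 2000.
12. P. Bille, I. L. Gørtz, T. Stordalen. Rank and select on degenerate strings. arXiv:2310.19702.
13. G. Navarro, K. Sadakane. Fully functional static and dynamic succinct trees. *ACM Transactions on Algorithms* 10 (2014).
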